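\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
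\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Classification of the types on parahoric subgroups\\ for supercuspidal representations of $\GL_m(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field, and let $\pi$ be an irreducible supercuspidal representation of $G=\GL_m(D)$. We classify the $[G,\pi]_G$-types on all parahoric subgroups of $G$, with no hypothesis on $\pi$ or on the field. In particular, the archetypes of $\pi$ correspond to the cyclic words which satisfy explicit inequalities read off from a simple stratum. Each of these types occurs in $\pi$ with multiplicity one.
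\end{abstract}

\tableofcontents

\section{Introduction}

Representations are always smooth and complex. Let $F$ be a non-Archimedean local field whose residue field $k_F$ has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of dimension $d^2$, and put $A=\M_m(D)$ and $G=A^\times$. We fix an irreducible supercuspidal representation $\pi$ of $G$.

\begin{defn}
An irreducible representation $\tau$ of a compact open subgroup $K$ is a \emph{$[G,\pi]_G$-type}, or simply a \emph{type}, if the irreducible representations of $G$ containing $\tau$ are exactly the unramified twists of $\pi$. An \emph{archetype} is a $G$-conjugacy class of types $(K,\tau)$ with $K$ maximal compact.
\end{defn}

For $D=F$ there is exactly one archetype, by Henniart \cite{Hen} when $m=2$ and by Paskunas \cite{Pas} in general. For arbitrary $D$, the representation $\pi$ contains a maximal simple type $(J,\lambda)$, attached to a simple stratum $[\fA,n,0,\beta]$ (we take $\beta=0$ in level zero). Yamamoto \cite{Y} proved that the archetype is unique if $E=F[\beta]$ is unramified over $F$, and showed that uniqueness can fail otherwise.

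Recently Xie \cite{X} classified the archetypes under three assumptions: $E$ is a separable maximal subfield of $A$, we have $k_F(\beta)\le-2$, and $H^1(\beta,\fA)$ fixes every vertex of the building fixed by $\fo_E^\times$. Xie also found an archetype which is not induced from a simple type, contrary to a conjecture of Latham--Nevins \cite{LN}. We determine all the types on parahoric subgroups, without any of these assumptions.

The answer involves the following invariants. Put $e=e(E/F)$, and normalize the valuation $v$ attached to $\fA$ by $v(E^\times)=\Z$. Let $\beta=\gamma_0,\gamma_1,\dots,\gamma_r\in F$ be the successive simple approximations of $\beta$ (see \S\ref{approx}). We put
\[
k_i=-v(\gamma_{i-1}-\gamma_i),\qquad \rho_i=\frac{e}{e(F[\gamma_i]/F)},\qquad g_i=\gcd\bigl(d,f(F[\gamma_i]/F)\bigr).
\]
Put $g=g_0$, and write $eg/d=N/\delta$ in lowest terms.

\begin{defn}\label{profile}
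A \emph{profile} is a non-decreasing function $Y\colon\Z\to\R$ with $Y(a+N)=Y(a)+g$. It is \emph{admissible} if there are no $1\le i\le r$, $a,b\in\Z$, $c\in\rho_{i-1}\Z$ and $l\in g_i\Z$ such that
\begin{equation}\label{bad}
Y(b+c+\delta k_i)-Y(a+c)<l<Y(b)-Y(a).
\end{equation}
Profiles $Y,Y'$ are \emph{equivalent} if there is $c\in\Z$ such that $\lfloor Y(b)-Y(a)\rfloor=\lfloor Y'(b+c)-Y'(a+c)\rfloor$ for all $a,b$.
\end{defn}

Up to equivalence, an integer-valued profile is the same as the cyclic word $(Y(a+1)-Y(a))_{a\in\Z/N\Z}$. It consists of $N$ non-negative integers with sum $g$. Our main result is the following.

\begin{thm}\label{main}
Let $\pi$ be any irreducible supercuspidal representation of $\GL_m(D)$.
\begin{enumerate}
\item The $G$-conjugacy classes of types $(K,\tau)$ with $K$ parahoric are in bijection with the equivalence classes of admissible profiles. The archetypes correspond to the admissible cyclic words.
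\item Every such type satisfies $\cInd_K^G\tau\cong\cInd_J^G\lambda$. In particular, it occurs in $\pi$ with multiplicity one.
\end{enumerate}
\end{thm}

\begin{cor}\label{count}
If $g=1$ or $N=1$, the archetype is unique. Suppose $g>1$. Let $i$ be the least index with $g_i<g$, and put $R=\delta k_i$ and $\rho=\gcd(\rho_{i-1},N)$.
\begin{enumerate}
\item The number of archetypes is at most
\[
\frac1{N+g}\sum_{l\mid\gcd(N,g)}\phi(l)\binom{(N+g)/l}{g/l},
\]
where $\phi$ is Euler's function. Equality holds if and only if $R+\rho\ge N$.
\item If $g=2$, the number of archetypes is
\[
\Bigl\lfloor \frac N2\Bigr\rfloor+1-\rho\max\Bigl(0,\Bigl\lfloor\frac{N-R}{2\rho}\Bigr\rfloor\Bigr).
\]
\end{enumerate}
\end{cor}

The integer $N$ divides $\gcd(e,m)$. So the first assertion contains the uniqueness theorems of \cite{Pas} ($d=1$), of \cite{Y} ($e=1$) and of \cite[Theorem 1.2]{X} ($E$ separable and maximal, $\gcd(e,m)=1$). When $D$ is a quaternion algebra, the corollary gives a closed formula for every $\pi$.

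As in \cite{Pas,Y}, we show that a representation is not a type by perturbing the data of $\lambda$. As in \cite{X}, the relevant parahoric subgroups come from a chamber of the centralizer of an unramified field. For maximal $E$, the sum in Corollary \ref{count} is the number of orbits of stable vertices computed in \cite[Corollary 2.12]{X}.

Two further ingredients are needed. First, a parahoric subgroup carrying a type need not contain a conjugate of $J$. We therefore construct a family of deformations of $(J,\lambda)$, and compare them along segments of the building, much as $\beta$-extensions are compared in \cite{BK1,S2}. Second, the obstruction \eqref{bad} is of second order, and in general a single perturbation does not see it. We detect it through a central element in the Hecke algebra of a simple character. This step is inspired by the Hecke algebra isomorphisms of Howe--Moy \cite{HM}.

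The paper is organized as follows. In \S\ref{prelim} we collect known results. In \S\ref{orders} we translate profiles into hereditary orders. In \S\ref{construction} we construct the deformed types. In \S\ref{necessity} we show that an order carrying a type is admissible. The main theorem is proved in \S\ref{mainproof}, and \S\ref{examples} contains the counts and some examples.

\section{Notation and Preliminary}\label{prelim}

We write $\fo_E,\fp_E,k_E$ for the integers, the maximal ideal and the residue field of a field or division algebra $E$, and $\fK(\fA)$ for the normalizer of an order $\fA$. Fix a character $\psi_F$ of $F$, trivial on $\fp_F$ but not on $\fo_F$. Let $\psi$ be its composition with the reduced trace of $A$, and put $\psi_b(1+X)=\psi(bX)$. Roots of unity are understood to have order prime to $p$.

\subsection{Intertwining and coprime action}

Representations of two compact open subgroups \emph{meet} if their restrictions to the intersection have a common constituent. If $\tau$ is a representation of $K$ and $\vartheta$ is a character of $Q$, then $\tau^\vartheta$ denotes the $\vartheta$-eigenspace of $Q\cap K$ in $\tau$. The following principle underlies \cite[\S4]{Pas}.

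\begin{lem}\label{key}
An irreducible representation of a compact open subgroup which meets a type $(K,\tau)$ occurs in $\pi$.
\end{lem}

\begin{proof}
By the Mackey formula it occurs in $\cInd_K^G\tau$. Every irreducible subquotient of $\cInd_K^G\tau$ is an unramified twist of $\pi$, by \cite{BK2}.
\end{proof}

Let $\zeta\in G$ have finite order prime to $p$ and normalize an open pro-$p$ subgroup $Q$. Let $Q^\zeta$ be its centralizer in $Q$. The Glauberman correspondence \cite{Gl} is a bijection $\nu\mapsto\nu_0$ from the $\zeta$-stable irreducible representations of $Q$ to the irreducible representations of $Q^\zeta$. For every extension of $\nu$ to $Q\langle\zeta\rangle$ there is a root $\epsilon$ of $1$ in $\mathbb C$ such that
\begin{equation}\label{glauberman}
\tr\nu(\zeta u)=\epsilon\tr\nu_0(u),\qquad u\in Q^\zeta.
\end{equation}
Every element of $\zeta Q$ is uniquely $\zeta_1u$, with $\zeta_1$ a $Q$-conjugate of $\zeta$ and $u\in Q^{\zeta_1}$. So a class function has the same mean on $\zeta Q$ as on $\zeta Q^\zeta$. Hence, if $\zeta\in K$ and $\vartheta$ is a $\zeta$-invariant character of $Q$, then
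\begin{equation}\label{trace}
\tr(\zeta\mid\tau^\vartheta)=\int_{Q^\zeta\cap K}\tr\tau(\zeta u)\,\vartheta(u)^{-1}\,du
\end{equation}
for the Haar measure of total mass one.

\subsection{Maximal simple types}\label{simpletypes}

We refer to \cite{S2,S3,SS} and to \cite[\S2]{Y}. Let $B$ be the centralizer of $E$, and let $\fP$ and $\fQ$ be the radicals of $\fA$ and of the maximal order $\fB=\fA\cap B$. We have groups $H^1\subset J^1\subset J=\fB^\times J^1$, with $J/J^1\cong\GL_{m'}(k_{D'})$ where $B\cong\M_{m'}(D')$. We have $\lambda=\kappa\otimes\sigma$, where $\kappa$ is a $\beta$-extension of a simple character $\theta$ of $H^1$, and $\sigma$ is a cuspidal representation of $J/J^1$. In level zero, $H^1=J^1=1+\fP$ and $\theta,\kappa$ are trivial.

The restriction $\eta=\kappa|_{J^1}$ is irreducible of dimension $[J^1:H^1]^{1/2}$, and it induces irreducibly to $1+\fP$. The irreducible representations of $J$ containing $\theta$ are the $\kappa\otimes\xi$, with $\xi$ an irreducible representation of $J/J^1$. The group $\fK(\fB)$ normalizes $\fA$, $\theta$ and $\kappa$. The intertwining set of $\lambda$ is a group $\tilde J$ with $E^\times J\subset\tilde J\subset\fK(\fB)J$, and $\pi$ is compactly induced from an extension of $\lambda$ to $\tilde J$. By \cite[\S5]{Y}, $\kappa\otimes\xi$ occurs in $\pi$ only if $\xi$ is a \emph{conjugate} of $\sigma$ under $\fK(\fB)$, or equivalently under $\Gal(k_{D'}/k_E)$.

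Let $G^0$ be the group of elements whose reduced norm is a unit, and put $\pi^0=\cInd_J^{G^0}\lambda$. Since $\fK(\fB)J\cap G^0=J$, the $\theta$-eigenspace of $\pi^0$ is $\lambda$, and $\pi^0$ has only scalar endomorphisms. The same holds when $\sigma$ is replaced by a conjugate.

Choose a maximal subfield $P$ of $B$, unramified over $E$, with $\fo_P\subset\fB$. Then $\fA$ is the only hereditary order normalized by $P^\times$. Let $L/F$ be the maximal unramified subextension of $P/F$. Its degree is $f=md/e$. Let $C$ be the centralizer of $L$, put $\fC=\fA\cap C$, and let $\varpi$ be a uniformizer of $E$. Since $P/L$ is a totally ramified maximal subfield of $C$, the order $\fC$ is minimal hereditary, with radical $\varpi\fC$.

We write $\fa^t=\{X\mid v(X)\ge t\}$, $\fa^{t+}=\{X\mid v(X)>t\}$ and $\gr_tA=\fa^t/\fa^{t+}$.

\subsection{Approximations and simple characters}\label{approx}

Put $\gamma_0=\beta$. If $\gamma_{j-1}\notin F$, let $-k_j$ be its critical exponent in the scale of $v$. Let $\gamma_j$ define a simple stratum equivalent to that of $\gamma_{j-1}$ modulo $\fa^{-k_j}$; we take $\gamma_j=0$ if $\gamma_{j-1}$ is minimal. The process ends with $\gamma_r\in F$, and we put
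\[
0=k_0<k_1<\dots<k_r<k_{r+1}=\infty .
\]
The numbers $k_j,\rho_j,g_j$ are independent of the choices, and $g_j\mid g_{j-1}$. By \cite[Th\'eor\`eme 2.2]{S3} and \cite[Proposition 5.4]{BSS}, we may choose $\gamma_j\in C$ so that $L[\gamma_j]$ is a totally ramified extension of $L$ whose multiplicative group normalizes $\fA$.

The following facts are standard. They are due to \cite[Chapters 1--3]{BK1} for $D=F$; for inner forms see \cite[\S\S2--3]{S1} and \cite[\S\S2--3]{SS}. Let $B_j$ be the centralizer of $\gamma_j$.

\begin{itemize}
\item[(A1)] There is a tame corestriction $s_j\colon A\to B_j$. It is a $B_j$-bimodule map with $s_j(\fa^t)=\fa^t\cap B_j$, and $\psi(Xb)=\psi^{(j)}(s_j(X)b)$ for $b\in B_j$, where $\psi^{(j)}$ is the analogue of $\psi$ for $B_j$. For $j<r$ we have $\fa^t\cap\ker s_j\subset[\gamma_j,\fa^{t+k_{j+1}}]$.
\item[(A2)] For $j\ge1$, the image of $s_j(\gamma_{j-1}-\gamma_j)$ in $\gr_{-k_j}B_j$ is a unit of $\gr B_j$, and $\rho_{j-1}=\gcd(\rho_j,k_j)$.
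\end{itemize}

Let $1\le i\le r$, $\gamma=\gamma_{i-1}$ and $k=k_i$. Let $z$ be a lattice sequence, with filtration $\fa_z^t$ of $A$ scaled like $v$ on $F$. Assume that $z$ is $F[\gamma_j]$-pure for $j\ge i-1$, and that $\gamma_{j-1}-\gamma_j\in\fa_z^{-k_j}$ for $j\ge i$. The rings attached to $(\gamma,z)$ are
\[
\fj=\fa_z^0\cap B_{i-1}+\sum_{j\ge i}\fa_z^{k_j/2}\cap B_j,\qquad
\fh=\fa_z^0\cap B_{i-1}+\sum_{j\ge i}\fa_z^{k_j/2+}\cap B_j .
\]
Put $\fj^t=\fj\cap\fa_z^t$, $\fh^t=\fh\cap\fa_z^t$ and $H_t=1+\fh^t$, and similarly for $t+$. For $0\le t<k$ put
\[
\fm_t=\{X\in\fa_z^{k-t}\mid[\gamma,X]\in\fa_z^{-t}\}+\fj^{k/2},\qquad S_t=1+\fm_t .
\]
Put $\omega(X,X')=\psi([\gamma,X]X')$. Let $\theta'$ be a simple character of $H_{0+}$.

\begin{itemize}
\item[(C1)] $S_t$ is a group which normalizes $\theta'|_{H_{t+}}$, and the intertwining set of $\theta'|_{H_{t+}}$ is $S_tB_{i-1}^\times S_t$.
\item[(C2)] For $t>0$ the group $S_t$ normalizes $H_t$. The value of $\theta'$ on the commutator of $1+X$ and $1+X'$ is $\omega(X,X')$ if $X\in\fm_t$ and $X'\in\fh^t$, and also if $X,X'\in\fj^{0+}$.
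\item[(C3)] $\theta'$ and its transfer to another $F[\gamma]$-pure lattice sequence agree on the intersection of their domains.
\item[(C4)] For the order $\fA$, the groups $H_{k_j/2+}$ of $\beta$ and of $\gamma_j$ coincide. On this group $\theta=\theta_j\psi_{\beta-\gamma_j}$, where $\theta_j$ is a simple character for $\gamma_j$. The character $\theta_r$ extends to $G$.
\item[(C5)] Let $F'\subset D$ be unramified of degree $d$ over $F$, and let a bar denote extension of scalars to $F'$ or $\fo_{F'}$. Then $\theta$ is the restriction of a quasi-simple character $\bar\theta$ of $1+\bar\fh^{0+}$, normalized by $\bar\fj^\times$. On $1+\bar\fh^{k_j/2+}$ we have $\bar\theta=\bar\theta_j\bar\psi_{\beta-\gamma_j}$, where $\bar\theta_j$ is intertwined by $\bar B_j^\times$, and $\bar\psi$ comes from an extension of $\psi_F$ trivial on $\fp_{F'}$.
\end{itemize}

\section{Orders Containing $\fC$}\label{orders}

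\subsection{Monomials}

Put $\Gamma=\Gal(L/F)$, $h=\gcd(d,f)$ and $m_0=eh/d$. The order $\fC$ has a system of $m_0$ primitive orthogonal idempotents $\varepsilon_a$, $a\in\Z/m_0\Z$, which is unique up to conjugation. The ring $\gr_0\fC$ is a Galois $k_L$-algebra of degree $e$, whose group is generated by $\varpi$.

We have $A=\bigoplus_{\varphi\in\Gamma}A^\varphi$, where $A^\varphi=\{X\mid Xl=\varphi(l)X \text{ for all } l\in L\}$. By the Skolem--Noether theorem and the conjugacy of minimal orders, $A^\varphi$ contains an invertible element $w$ normalizing $\fC$. The order $w\fA w^{-1}$ is normalized by $\fK(\fC)\supset P^\times$, so it equals $\fA$. Let $\cW$ be the group of all such $w$, modulo $\fC^\times$. It is a central extension of the cyclic group $\Gamma$ by $\varpi^\Z$, hence abelian. We represent its elements so that they permute the $\varepsilon_a$.

A \emph{monomial} is an element $M=w\varepsilon_a$, taken up to units of $\varepsilon_a\fC\varepsilon_a$. We put $M^{-1}=\varepsilon_aw^{-1}$. A product of monomials is a monomial or zero. A \emph{module} is a $\fC$-bimodule which is a lattice in a sum of some of the $A^\varphi$. Each $\varepsilon_{a'}A^\varphi\varepsilon_a$ is a line over the division algebra $\varepsilon_aC\varepsilon_a$, so a module is determined by the monomials it contains. The \emph{$\rho$-conjugates} of $M$ are its conjugates under $\varpi^{\rho\Z}$. A set is \emph{$\rho$-stable} if $\varpi^\rho$ normalizes it.

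Let $A_j$ be the centralizer of the subfield of $L$ of degree $g_j$ over $F$. Then $B_j\subset A_j$ and $A_0\subset\dots\subset A_r=A$. For a module $\fL$ spanning $A_j$, put $\fL^*=\{X\in A_j\mid\psi(X\fL)=1\}$. A monomial $M\in A_j$ lies in $\fL^*$ if and only if $M^{-1}\notin\fL$. Finally, put $\Gamma_j=\Gal(L/L\cap F[\gamma_j])$.

\begin{lem}\label{graded}
Let $\varpi_j$ be a uniformizer of $F[\gamma_j]$. Then $\gr B_j$ is the centralizer of $\varpi_j$ in $\bigoplus_{\varphi\in\Gamma_j}\gr A^\varphi$, and every $w\in\cW$ over $\Gamma_j$ has a representative in $B_j$. In particular, the primitive idempotents of $\fC\cap B_j$ correspond to the orbits of $\varpi^{\rho_j}$ on the $\varepsilon_a$.
\end{lem}

\begin{proof}
We have $B_j\cap A^\varphi=0$ unless $\varphi\in\Gamma_j$. For $\varphi\in\Gamma_j$, the Skolem--Noether theorem gives $\dim_L(B_j\cap A^\varphi)=\dim_L(B_j\cap C)=e\rho_j$. There are $e$ non-zero spaces $\gr_tA^\varphi$ with $0\le t<e$, each free of rank one over $\gr_0\fC$. By Galois descent, the $\varpi_j$-fixed part of each has $k_L$-dimension at most $\rho_j$, with equality only if it contains a generator. The dimension count forces equality everywhere.
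\end{proof}

\begin{lem}\label{exact}
Let $j<r$ and let $\fL$ be a $\rho_j$-stable module.
\begin{enumerate}
\item We have $\fL\cap\ker s_j\subset[\gamma_j,\varpi^{k_{j+1}}\fL]$.
\item If $l\le j$ and $\varphi\notin\Gamma_j$, then $\fL\cap A^\varphi\subset[\gamma_l,\varpi^{k_{j+1}}\fL\cap A^\varphi]$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $A$ into the spaces $\varepsilon'A^\varphi\varepsilon$, where $\varepsilon,\varepsilon'$ run over a system of primitive idempotents of $\fC\cap B_j$. The maps $s_j$ and $[\gamma_j,\cdot]$ respect this decomposition. By Lemma \ref{graded}, $\fL$ agrees with some $\fa^t$ on each summand. So (1) follows from (A1).

In (2), $s_j$ vanishes on $A^\varphi$, and $[\gamma_l-\gamma_j,\varpi^{k_{j+1}}\fL]\subset\varpi\fL+\fL\varpi$. So (2) follows from (1) by successive approximation.
\end{proof}

\subsection{Points and profiles}

Let $V$ be the simple $A$-module, and let $\varpi_D$ be a uniformizer of $D$ normalizing $F'$. The algebra $L\otimes_FF'$ is a product of $h$ fields. Accordingly $V=\bigoplus_{b\in\Z/h\Z}V_b$, with $V_b\varpi_D=V_{b+1}$. Each $V_b$ is a simple module over a factor $\M_e(LF')$ of $C\otimes_FF'$, so its $\fC\otimes\fo_{F'}$-lattices form one orbit under $\varpi$. Fix such a lattice $\Lambda\subset V_0$ and put $\Lambda_{a,b}=\varpi^a\Lambda\varpi_D^b$. Then $\Lambda_{a+m_0,b}=\Lambda_{a,b+h}$. We number the idempotents so that $\varepsilon_a$ is non-zero on $\Lambda_{a,b}/\Lambda_{a+1,b}$.

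An element $w\in\cW$ translates the indices $(a,b)$ by some $(w_1,w_2)\in\Z^2/\Z(m_0,-h)$. All translations occur, because $\Gamma$ permutes the $V_b$ transitively. We have $w\in A_j$ if and only if $g_j\mid w_2$. Every translation with $g_j\mid w_2$ is already realized by an element over $\Gamma_j$.

A \emph{point} is a non-decreasing function $y\colon\Z\to\R$ with $y(a+m_0)=y(a)+h$, taken modulo constants. It defines the lattice function $t\mapsto\sum_{y(a)+b\ge td/e}\Lambda_{a,b}$. The associated filtration $\fa_y^t$ of $A$ consists of modules, and its valuation is given by
\begin{equation}\label{vy}
v_y(w\varepsilon_a)=\tfrac ed\bigl(y(a+w_1)+w_2-y(a)\bigr).
\end{equation}
Put $\fA_y=\fa_y^0$, $\fP_y=\fa_y^{0+}$ and $K_y=\fA_y^\times$. Every $\fC$-stable $\fo_D$-lattice is a sum of some of the $\Lambda_{a,b}$. Hence the $\fA_y$ are exactly the hereditary orders containing $\fC$. The order $\fA_y$ is maximal if and only if $y$ can be taken integer-valued.

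The point $x(a)=ad/e$ gives $\fA_x=\fA$ and $v_x=v$. We call $y$ \emph{interior} if it is strictly increasing; then $\fA_y\cap C=\fC$ and $\fP_y\cap C=\varpi\fC$. We call $y$ \emph{$\rho$-stable} if $y-x$ has period $\rho$. The average of the translates of $y$ by $\rho\Z$ is $\rho$-stable. Its valuation at $M$ is the mean of $v_y$ over the $\rho$-conjugates of $M$.

\begin{defn}
For $1\le i\le r$, let $\fR_i$ be the largest $\rho_{i-1}$-stable module in $\fA_y\cap A_i$. It is a ring. When $i$ is fixed, we write $M^\dagger=\varpi^{k_i}M^{-1}$. The point $y$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[$(\mathrm{Ad}_0)$] $\fA\cap A_0\subset\fA_y$.
\item[$(\mathrm{Ad}_i)$] For each monomial $M\in A_i$, one of $M,M^\dagger$ lies in $\fR_i$ \quad $(1\le i\le r)$.
\end{itemize}
\end{defn}

\begin{lem}\label{dictionary}
The rule $y(a)=Y(\delta a)$ gives a bijection from the equivalence classes of admissible profiles to the $\varpi^\Z$-orbits of orders $\fA_y$ with $y$ admissible. The maximal orders correspond to the classes of integer-valued profiles.
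\end{lem}

\begin{proof}
By \eqref{vy}, $(\mathrm{Ad}_0)$ says that $y(a+w_1)+gl\ge y(a)$ whenever $\delta w_1+Nl\ge0$. This means that $Y(\delta a+Nl)=y(a)+gl$ defines a profile.

Condition $(\mathrm{Ad}_i)$ fails if and only if some monomial $M\in A_i$ has $v_y(M)>0$ while $v_y$ is negative on a $\rho_{i-1}$-conjugate of $\varpi^{k_i}M$. That is,
\[
y(b+c+k_i)-y(a+c)<l<y(b)-y(a)
\]
for some $a,b\in\Z$, $c\in\rho_{i-1}\Z$ and $l\in g_i\Z$. As $\delta$ is prime to $N$ and $g_i\mid g$, this is equivalent to \eqref{bad}.

Finally, $\fA_y$ determines and is determined by the integers $\lfloor y(b)-y(a)\rfloor$, and conjugation by $\varpi$ translates the argument of $Y$ by $\delta$.
\end{proof}

\subsection{Chains of modules}

Fix $1\le i\le r$. Put $\gamma=\gamma_{i-1}$, and let $\omega$ be the form attached to $\gamma$. Let $A''$ be the sum of the $A^\varphi$ not contained in $A_{i-1}$. The map $[\gamma,\cdot]$ is bijective on $A''$.

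A \emph{chain} is a sequence $\fL=(\fL_j)_{i\le j\le r}$, where $\fL_j$ is a $\rho_{j-1}$-stable module spanning $A_j$, such that
\[
\varpi^{k_{j+1}-k_j}\fL_j\subset\fL_{j+1}\cap A_j\subset\fL_j .
\]
Then $\fL_j^+=\varpi^{k_j}\fL_j^*$ defines another chain $\fL^+$. We put $\Sigma_j(\fL)=\sum_{l\ge j}B_l\cap\fL_l$ and $\Sigma(\fL)=\Sigma_i(\fL)$.

\begin{lem}\label{chain}
\begin{enumerate}
\item Every $X\in B_j\cap\fL_j$ satisfies $[\gamma,X]\in\varpi^{-k_j}\fL_j$. Conversely, every $X\in\fL_j$ with this property lies in $\Sigma_j(\fL)$.
\item $\Sigma(\fL)$ and $\Sigma(\fL^+)$ are orthogonal for $\omega$. Their components in $A''$ are the exact orthogonals of each other in $A''$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\gamma-\gamma_j\in\varpi^{-k_j}\fC$, for $X\in\fL_j$ the property is equivalent to $[\gamma_j,X]\in\varpi^{-k_j}\fL_j$. This gives the first claim. The converse is clear for $j=r$. For $j<r$, Lemma \ref{exact} gives $X=b+X'$ with $b\in B_j$ and $X'\in\varpi^{k_{j+1}-k_j}\fL_j$. Then $b\in\fL_j$, and $X'$ satisfies the hypothesis for $j+1$. We conclude by descending induction.

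(2) Orthogonality follows from (1) and the inclusions $\fL_l\cap A_j\subset\fL_j$ and $\fL_l^+\cap A_j\subset\fL_j^+$ for $l\ge j$.

Now let $X\in A^\varphi\subset A''$ be orthogonal to $\Sigma(\fL)$, and put $Z=[\gamma,X]$. Then $Z\in\fL_r^*$. Suppose that $Z\in\fL_{j+1}^*$ for some $j\ge i-1$. If $\varphi\notin\Gamma_j$, which is always so for $j=i-1$, then $X\in\fL_{j+1}^+$ by Lemma \ref{exact}(2). So $X\in\Sigma(\fL^+)$ by (1).

If $\varphi\in\Gamma_j$, then $Z\in\fL_j^*+\ker s_j$, because $\psi(Z(B_j\cap\fL_j))=1$. By Lemma \ref{exact}(1), $Z\in\fL_j^*+[\gamma_j,X']$ for some $X'\in\fL_{j+1}^+\cap A^\varphi\subset\fL_j^+$. Then $Z-[\gamma,X']\in\fL_j^*$, and $X'\in\Sigma(\fL^+)$ by (1). We replace $X$ by $X-X'$ and continue with $j-1$.
\end{proof}

\section{Deformations of a Simple Type}\label{construction}

\begin{defn}
A \emph{system of length $i$} is a sequence of modules $\fL_j$ spanning $A_j$, for $0\le j\le i$, with the following properties. We have $\fL_0=\fA\cap A_0$, so that $\fL_0^+=\fP\cap A_0$. Put $\fr_j=\fL_0^++\fL_1+\dots+\fL_j$. For $j\ge1$ we require:
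\begin{itemize}
\item[(S1)] $\fL_j$ is a $\rho_{j-1}$-stable $\fL_0$-bimodule, $\fL_j^+\subset\fL_j$, and $\fL_j\cap A_0=\fa^{k_j/2}\cap A_0$;
\item[(S2)] $\fL_j\cap A_{j-1}\subset\fL_{j-1}^+$;
\item[(S3)] $\fr_j\fL_j+\fL_j\fr_j\subset\fL_j^+$.
\end{itemize}
It is \emph{subordinate} to a point $z$ if $\fL_0\subset\fA_z$ and $\fr_i\subset\fP_z$. A \emph{system} is a system of length $r$.
\end{defn}

By (S2) and its dual, the members $\fL_1,\dots,\fL_r$ of a system form a chain. We put $\fj_\fL=\fQ+\Sigma(\fL)$ and $\fh_\fL=\fQ+\Sigma(\fL^+)$. Lemma \ref{chain}(1), (S3) and the Leibniz rule for $[\beta,\cdot]$ show that these lattices are $\fB$-bimodules, and that
\begin{equation}\label{products}
\fj_\fL\,\Sigma_j(\fL)+\Sigma_j(\fL)\,\fj_\fL\subset\Sigma_j(\fL^+).
\end{equation}
From now on we consider only systems which are subordinate to some point. Then we have groups
\[
H_\fL^1=1+\fh_\fL\subset J_\fL^1=1+\fj_\fL\subset J_\fL=\fB^\times J_\fL^1,
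\]
with $J_\fL^1$ pro-$p$ and $J_\fL/J_\fL^1=J/J^1$. The \emph{standard system} $\fL_j=\fa^{k_j/2}\cap A_j$ is subordinate to $x$, and gives $H^1,J^1,J$. The components of $\fj_\fL$ and $\fh_\fL$ in $A_0$ do not depend on $\fL$, and their other components are dual by Lemma \ref{chain}(2). Therefore
\begin{equation}\label{volume}
\vol(J_\fL^1)\vol(H_\fL^1)\ \text{ is independent of }\fL.
\end{equation}

\begin{prop}\label{character}
The restriction of $\theta$ to $H^1\cap A_0$ extends to a character $\theta_\fL$ of $H_\fL^1$ which is normalized by $J_\fL$. Any two of these characters agree on the intersection of their domains. For the standard system we obtain $\theta$.
\end{prop}

\begin{proof}
Over $F'$, the subfield of $L$ of degree $g$ splits. Its idempotents lie in $\bar\fB$ and cut $\bar A$ into $g\times g$ blocks, with block diagonal $\bar A_0$. Let $X\in\bar\fh_\fL$ and $X'\in\bar\fj_\fL$ lie in opposite off-diagonal blocks. We claim that
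\begin{equation}\label{steinberg}
\bar\theta(1+XX')=\bar\theta(1+X'X).
\end{equation}
The elements $X$ for which this holds for all $X'$ are closed under addition. Indeed, with $X''=X'(1+X_1X')^{-1}$ we have
\begin{align*}
1+(X_1+X_2)X'&=(1+X_2X'')(1+X_1X'),\\
1+X'(X_1+X_2)&=(1+X'X_1)(1+X''X_2).
\end{align*}
So we may assume $X\in\bar B_j\cap\bar\fL_j^+$. By \eqref{products} and (S1), both $XX'$ and $X'X$ lie in $\bar\fh^{k_j/2+}$, where (C5) applies. Approximating $X$ by elements of $\bar B_j^\times$, which intertwine $\bar\theta_j$, we get $\bar\theta_j(1+XX')=\bar\theta_j(1+X'X)$. The quotient of the two sides of \eqref{steinberg} is therefore $\bar\psi([\beta,X]X')$. This is $1$ by Lemma \ref{chain}(2), and the claim follows.

Write an element of $1+\bar\fh_\fL$ as a product of a lower unipotent, a diagonal and an upper unipotent block matrix. Let $\Theta$ be the value of $\bar\theta$ on the diagonal factor. We show that $\Theta$ is a character invariant under $1+\bar\fj_\fL$.

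Suppose first that there are two blocks, with $X$ upper and $X'$ lower. The diagonal factor of $(1+X)(1+X')$, and that of $(1+X)(1+X')(1-X)$, is $(1+XX')(1+X'X)^{-1}$. The diagonal factor of $(1-X')(1+X)(1+X')$ is the same. So the assertion follows from \eqref{steinberg} and the invariance in (C5). In general we add one block at a time and treat the earlier blocks as a single one. We then need the analogue of \eqref{steinberg} for a column $X$ and a row $X'$. By the additivity above we may assume that $X$ has only one non-zero block, and this case is \eqref{steinberg} itself.

Let $\theta_\fL$ be the restriction of $\Theta$ to $H_\fL^1$. It is also invariant under $\fB^\times$, which is block diagonal. Finally, let $\zeta_0\in L$ be a root of unity with centralizer $A_0$. A $\zeta_0$-invariant character of a pro-$p$ group is determined by its restriction to the $\zeta_0$-fixed subgroup. This gives the last two assertions.
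\end{proof}

\begin{prop}\label{extend}
Let $z$ be a point and $1\le i\le r$. Let $\fN$ be the largest $\rho_{i-1}$-stable module in $\fP_z\cap A_i$. Assume that, for each monomial $M\in A_i$, one of $M,M^\dagger$ lies in $\fN$. Then every system of length $i-1$ subordinate to $z$ extends to a system of length $i$ subordinate to $z$.
\end{prop}

\begin{proof}
Put $k=k_i$. All the sets below are $\rho_{i-1}$-stable. Write $\fU\perp\fV$ if $\psi(\varpi^{-k}\fU\fV)=1$, and put $\fU^\perp=\varpi^k\fU^*$. This relation is symmetric, and $\fU\fV\perp\fT$ is invariant under cyclic permutation of the three sets. We use the following remark twice.

\medskip\noindent
$(*)$ \emph{Let $\fO\supset\fC$ be an order in some $A_j$, with a topologically nilpotent ideal $\fr$. Let $\fU$ be an $\fO$-bimodule lattice in $A_j$ with $\fU^\perp\subset\fU$, and let $\fT\subset\fU$ satisfy $\fr\fT+\fT\fr\subset\fU^\perp$. Then there is an $\fO$-bimodule $\fF$ with $\fT\subset\fF\subset\fU$ and $\fr\fF+\fF\fr\subset\fF^\perp\subset\fF$.}
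\medskip

To see this, take $\fF$ minimal subject to $\fT+\fF^\perp\subset\fF\subset\fU$. Suppose that $\fF_1=\fr\fF+\fF\fr+\fF^\perp$ differs from $\fF^\perp$. By nilpotence there is a bimodule $\fS$ with $\fF^\perp\subsetneq\fS\subset\fF_1$ and $\fr\fS+\fS\fr\subset\fF^\perp$. Both $\fS$ and $\fT$ are orthogonal to $\fF_1$, hence to $\fS$. So $\fS^\perp$ contradicts the minimality of $\fF$.

Now put $\fr=\fr_{i-1}$ and $\fO=\fL_0+\fr$. Then $\fO$ is an order in $A_{i-1}$, $\fr\subset\fN$ is an ideal of $\fO$, and $\fN$ is an $\fO$-bimodule. By hypothesis $\fN^\perp\subset\fN$. We apply $(*)$ to the order $\fO+\fN$, its ideal $\fN$, $\fU=\fN$ and $\fT=0$. We obtain $\fF\subset\fN$.

Next we work in $A_{i-1}$. Put $\fT=\fa^{k/2}\cap A_0$, $\fT'=\fa^{k/2+}\cap A_0$ and
\[
\fV=\varpi^{k-k_{i-1}}\fL_{i-1}+\fT'+\fr\fT\fO+\fO\fT\fr .
\]
We claim that $\fV\perp\fV+\fT$. The orthogonal of the first summand is $\fL_{i-1}^+$, which contains $\fV+\fT$. For the other summands it suffices to show that $(\fr\fT\fO+\fO\fT\fr)\cap A_0\subset\fT'$.

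So let $M_1MM_2\in A_0$ be a non-zero product of monomials, with $M\in\fT$, with $M_1,M_2\in\fO$, and with one of $M_1,M_2$ in $\fr$. If $M_1\in A_0$, it clearly lies in $\fT'$. Otherwise $M_1,M_2\in A_j\setminus A_{j-1}$ for some $1\le j<i$, so $M_1,M_2\in\fL_j$ by (S2). From $\fL_0^+\fL_j\subset\fL_j^+$ we get $\fL_j\fL_j\cap A_0\subset\varpi^{k_j}\fL_0$. Choose $l\in k_j\Z$ with $v(M)-k_j<l\le v(M)$. Then $M\in\varpi^l\fL_0$, and $\varpi^l$ normalizes $\fL_j$. Hence $v(M_1MM_2)\ge l+k_j>v(M)$, which proves the claim.

We apply $(*)$ to $\fO$, $\fr$, $\fU=\fV^\perp$ and $\fT$. We obtain $\fF'\subset\fL_{i-1}^+$ with $\fF'\cap A_0=\fT$. Let $\fL_i$ be equal to $\fF'$ on $A_{i-1}$, and to $\fF$ on the other components of $A_i$. Conditions (S1) and (S2) are clear, and $\fL_i\subset\fN$.

For (S3) we must show that a product of three monomials, two from $\fL_i$ and one from $\fr_i$, is orthogonal to $\fC$. We may assume that the product lies in $C$. If all three lie in $A_{i-1}$, then two lie in $\fF'$ and the third in $\fr$. Otherwise at least two lie outside $A_{i-1}$, hence in $\fF$, and the third lies in $\fN$. In both cases we conclude by $(*)$.
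\end{proof}

\begin{prop}\label{deform}
Let $\fL$ be a system. There is a representation $\kappa_\fL$ of $J_\fL$ containing $\theta_\fL$, whose restriction to $J_\fL^1$ is irreducible of dimension $[J_\fL^1:H_\fL^1]^{1/2}$, such that
\[
\cInd_{J_\fL}^{G^0}(\kappa_\fL\otimes\xi)\cong\cInd_J^{G^0}(\kappa\otimes\xi)
\]
for every representation $\xi$ of $J/J^1$. In particular, every irreducible representation of $J_\fL$ containing $\theta_\fL$ has the form $\kappa_\fL\otimes\xi$.
\end{prop}

\begin{proof}
Call $\fL$ \emph{good} if the statement holds for it. Let $\fL,\fL'$ be subordinate to the same point $z$, with $\fL$ good. We first show that $\fL'$ is good.

Put $Q=1+\fP_z$ and $\tilde\kappa=\Ind_{J_\fL}^{\fB^\times Q}\kappa_\fL$. Since $\tilde\kappa\otimes\sigma$ induces $\pi^0$, the representation $\tilde\kappa$ is irreducible. So $\tilde\eta=\tilde\kappa|_Q$ is a sum of $\fB^\times$-conjugate irreducible representations, and their number is a power of $p$. This number divides
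\[
\dim\Hom_Q(\tilde\eta,\pi^0)=\dim\Hom_{J^1}(\eta,\pi^0)=\dim\sigma,
\]
where the first equality comes from taking $\xi$ to be the regular representation. As $\dim\sigma$ is prime to $p$, the representation $\tilde\eta$ is irreducible.

Now $\Ind_{H_\fL^1}^Q\theta_\fL$ is a multiple of $\tilde\eta$, and $\theta_\fL$ meets $\theta_{\fL'}$. So $\tilde\eta$ contains an irreducible representation $\eta'$ of $J_{\fL'}^1$ lying over $\theta_{\fL'}$. We have $\dim\eta'\le[J_{\fL'}^1:H_{\fL'}^1]^{1/2}$. By \eqref{volume}, equality must hold, and $\tilde\eta$ is induced from $\eta'$. Thus $\eta'$ is the whole $\theta_{\fL'}$-eigenspace of $\tilde\kappa$. It carries a representation $\kappa_{\fL'}$ of $J_{\fL'}$ which induces $\tilde\kappa$. Hence $\fL'$ is good.

We now prove by induction on $i$ that a system subordinate to a $\rho_i$-stable point $z$ is good. This suffices, since every point is stable for $\rho_r=e$. For $i=0$ we have $z=x$, and we compare with the standard system.

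Let $i\ge1$, and let $z'$ be the average of $z$ over $\rho_{i-1}\Z$. The truncation $(\fL_j)_{j\le i}$ is $\rho_{i-1}$-stable, so it is subordinate to every point $z''$ of the segment $[z,z']$. These points are $\rho_i$-stable. For each index $j>i$ we therefore have $v_{z''}(M)+v_{z''}(M^\dagger)=k_j>0$, and Proposition \ref{extend} applies. So every point of the segment has a subordinate system. That system remains subordinate to the nearby points of the segment. By the first part, goodness is locally constant along the segment. It holds at $z'$ by induction, hence at $z$.
\end{proof}

\begin{cor}\label{exist}
If $y$ is admissible, there is a system $\fL$ with $J_\fL\subset K_y$.
\end{cor}

\begin{proof}
Let $z_j$ be the average of $y$ over $\rho_j\Z$, so that $z_0=x$ and $z_r=y$. Let $z$ be the barycenter of the $z_j$ with weights $\epsilon^{r-j}$, where $\epsilon>0$ is small. Then $\fA_z\subset\fA_y$. By $(\mathrm{Ad}_0)$, the system of length $0$ is subordinate to $z$. It remains to check the hypothesis of Proposition \ref{extend} for each $i$.

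By $(\mathrm{Ad}_i)$ we may assume $M\in\fR_i$. If $v_{z_{i-1}}(M)=0$, then $v_y$ vanishes on all the $\rho_{i-1}$-conjugates of $M$. In that case $M^\dagger\in\fR_i$ and $v_{z_{i-1}}(M^\dagger)=k_i$. So we may also assume $v_{z_{i-1}}(M)>0$. For $j\ge i$ the valuation $v_{z_j}$ is non-negative on $\fR_i$. Hence $v_z$ is positive on all the $\rho_{i-1}$-conjugates of $M$ once $\epsilon$ is small. Only finitely many $M$ impose a condition on $\epsilon$, because the functions $v_{z_j}-v$ are bounded.
\end{proof}

\section{Orders Carrying a Type}\label{necessity}

In this section $(K,\tau)$ is a type, with $K=\fM^\times$ for a hereditary order $\fM$. Since $\tau$ occurs in $\pi$, the Mackey formula shows that a conjugate of $\tau$ meets $\lambda$. We assume that $\tau$ itself meets $\lambda$.

\subsection{The finite reductive quotient}

\begin{lem}\label{nonvanishing}
The character of a non-zero sum of conjugates of $\sigma$ is non-zero at some root of unity which generates $L$ over $F$.
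\end{lem}

\begin{proof}
The group $k_L^\times$ is an elliptic maximal torus of $J/J^1$. By Green's formula \cite{Gr}, on the generators of $k_L/k_F$ the character agrees with a non-zero linear combination of at most $f$ characters of $k_L^\times$. By the uncertainty inequality for finite abelian groups, this combination is non-zero on at least $(q^f-1)/f$ elements.

Let $l$ be the number of primes dividing $f$. At most $l(q^{f/2}-1)$ elements of $k_L^\times$ fail to generate $k_L/k_F$. We have $q^{f/2}+1>fl$ unless $(q,f)=(2,6)$. In that case there are $9<63/6$ such elements.
\end{proof}

\begin{prop}\label{torus}
After conjugating $(K,\tau)$ by an element of $J$, there is a root of unity $\zeta\in K$ with $F[\zeta]=L$ and $\tr(\zeta\mid\tau^\theta)\ne0$. Moreover $\fo_L\subset\fM$ and $\fB\subset\fM+\fP$.
\end{prop}

\begin{proof}
The representation $\Ind_{(J\cap K)H^1}^J\tau^\theta$ has the form $\kappa\otimes\xi$, where $\xi$ is induced from the image of $J\cap K$ in $J/J^1$. By Lemma \ref{key}, $\xi$ is a non-zero sum of conjugates of $\sigma$. By Lemma \ref{nonvanishing} and \eqref{glauberman}, the character of $\kappa\otimes\xi$ is non-zero at some $\zeta$ generating $L$. So a $J$-conjugate of $\zeta$ lies in $(J\cap K)H^1$ and has non-zero trace on $\tau^\theta$. By the Schur--Zassenhaus theorem we may take this conjugate in $J\cap K$. This proves the first assertion, and $\fo_L=\fo_F[\zeta]\subset\fM$.

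The image of $\fM\cap(\fB+\fP)$ in $\fB/\fQ=\M_{m'}(k_{D'})$ is a subalgebra containing the maximal subfield $k_L$. It is therefore the centralizer of a field $k'$ with $k_{D'}\subset k'\subset k_L$. If $k'\neq k_{D'}$, it contains no matrix of rank one. Then the image of $J\cap K$ intersects trivially the unipotent radical $U$ of the stabilizer of a hyperplane. So $\xi^U\ne0$, which contradicts cuspidality.
\end{proof}

We keep this position of $(K,\tau)$ for the rest of the section.

\subsection{Loops}

A monomial $w\varepsilon_a$ is a \emph{$\rho$-loop} if $w_1\in\rho\Z+m_0\Z$. Every monomial is a $1$-loop.

\begin{lem}\label{loop}
Assume that $\fM$ contains the rings $\varepsilon_a\fC\varepsilon_a$. Let $M=w\varepsilon_a$ with $w$ over $\Gamma_j$, and put $t=v(M)$. Suppose that either $j=0$ and $0<t<k_1$, or that $j\ge1$, $t=k_j$ and $M$ is a $\rho_{j-1}$-loop. Then $M\in\fM$.
\end{lem}

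\begin{proof}
Suppose that $M\notin\fM$. Then $\psi(Z\fM)=1$ for every $Z\in\varepsilon_a\fC\varepsilon_aM^{-1}$. So the character $\theta\psi_Z$ of $H_t$ meets $\tau$. By Lemma \ref{key} it occurs in $\pi$, and hence it intertwines with $\theta|_{H_t}$.

Put $c=\beta-\gamma_j$. By (C4) the two characters are $\theta_j\psi_{c+Z}$ and $\theta_j\psi_c$, and both restrict to $\theta_j$ on $H_{t+}$. By (C1) the intertwining element lies in $S_tB_j^\times S_t$, where we take $S_t=1$ if $j=r$. By (C2), conjugation by $S_t$ does not change their restrictions to $1+\fa^t\cap B_j$. Hence an element of $B_j^\times$ intertwines the cosets of $s_j(c+Z)$ and $s_j(c)$ modulo $\fa^{-t+}\cap B_j$.

Let $c_0,Z_0$ be the images of $s_j(c),s_j(Z)$ in $\gr_{-t}B_j$. It follows that $c_0+Z_0$ and $c_0$ have the same characteristic polynomial in $\mathcal B=\gr B_j/(\varpi_j-1)$. This is a central simple algebra over the residue field $\mathbf k$ of $F[\gamma_j]$, and $\mathcal T=\gr_0(\fC\cap B_j)$ is a maximal \'etale subalgebra of it.

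Take $w\in B_j$ by Lemma \ref{graded}, and let $\varepsilon$ be the primitive idempotent of $\mathcal T$ above $\varepsilon_a$. An element $wb$, with $b\in\mathcal T$, has zero $M$-component if and only if $\varepsilon b=0$. By the duality in (A1), $Z_0$ therefore takes all the values $uw^{-1}$, with $u$ in the field $\varepsilon\mathcal T$. If $j=0$, then $c_0=0$ and $\varepsilon=1$. So $Z_0$ can be invertible, which is a contradiction.

Let $j\ge1$. Diagonalize $\mathcal T$ over an algebraic closure of $\mathbf k$, and regard matrices as weighted directed graphs. By (A2), the graph of $c_0$ is a disjoint union of cycles covering all the vertices. The edges of $Z_0$ have weights $u_1,u_2,\dots$, which are the Galois conjugates of $u$ multiplied by non-zero constants. Since $M$ is a $\rho_{j-1}$-loop and $\rho_{j-1}=\gcd(\rho_j,k_j)$, a power of $c_0$ conjugates $\varepsilon$ to $w\varepsilon w^{-1}$. So, after each cycle of $c_0$ is contracted to a point, the edges of $Z_0$ contain a directed cycle.

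Let $I$ be the set of edges of a shortest such cycle. Before contraction, exactly one directed cycle consists of these edges and of edges of $c_0$. Hence the coefficient of $\prod_{l\in I}u_l$ in $\det(T-c_0-Z_0)$ is a non-zero multiple of a monic polynomial in $T$. The determinant has degree at most one in each $u_l$. Distinct square-free monomials in the $u_l$ give distinct powers of $u$, with exponents less than $|\varepsilon\mathcal T|$. So the determinant is not constant as $u$ runs over $\varepsilon\mathcal T$, which is a contradiction.
\end{proof}

\begin{cor}\label{chamber}
We have $\fM=\fA_y$ for a point $y$ satisfying $(\mathrm{Ad}_0)$.
\end{cor}

\begin{proof}
Since $\fo_L\subset\fM$, the order $\fM\cap C$ is hereditary. Using an apartment which contains it and $\fC$, we may choose the $\varepsilon_a$ so that $\varepsilon_a\fC\varepsilon_a\subset\fM$. These rings and the monomials of valuation $1$ in $C$ generate $\fC$. So $\fC\subset\fM$ by Lemma \ref{loop}, applied with $j=0$ if $k_1>1$ and with $j=1$ if $k_1=1$. Thus $\fM=\fA_y$.

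A monomial $M$ over $\Gamma_0$ lies in $\fM$ if $v(M)=0$, by Proposition \ref{torus} and Lemma \ref{graded}. It lies in $\fM$ if $0<v(M)<1$, by Lemma \ref{loop}. Multiplying by powers of $\varpi$, we see that it lies in $\fM$ whenever $v(M)\ge0$. By \eqref{vy} this is $(\mathrm{Ad}_0)$.
\end{proof}

\emph{For the rest of this section we suppose that $y$ is not admissible.} Let $i\ge1$ be the least index for which $(\mathrm{Ad}_i)$ fails. Put $k=k_i$, $\rho=\rho_{i-1}$, $\gamma=\gamma_{i-1}$ and $\fR=\fR_i$.

\begin{lem}\label{violation}
There are a monomial $M\notin A_{i-1}$ over $\Gamma_i$ and a rational, interior, $\rho$-stable point $z$ such that $M\notin\fR$, $M^\dagger\notin\fR$ and $k/2\le v_z(M)<k$.
\end{lem}

\begin{proof}
Call a monomial $M\in A_i$ \emph{bad} if neither $M$ nor $M^\dagger$ lies in $\fR$. By the minimality of $i$, a bad monomial is not in $A_{i-1}$. By \eqref{vy} we may always replace a monomial of $A_i$ by one over $\Gamma_i$. We have $v_z(M)+v_z(M^\dagger)=k$. So it suffices to find a bad $M$ and an interior $\rho$-stable $z$ with $0<v_z(M)<k$. Suppose that there are none.

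We claim that every $\rho$-loop in $A_i$ of valuation at least $k$ lies in $\fR$. For valuation exactly $k$ this is Lemma \ref{loop}. On $\rho$-loops we have $v_z=v$. Up to $\rho$-conjugacy, the $\rho$-loops of $A_i$ based at a fixed orbit of idempotents form a subgroup of $\cW$. Those lying in $\fR$ form a submonoid containing $\varpi^k$.

If the claim fails, there is a loop $W$ with $0<v(W)<k$ and $\varpi^kW\notin\fR$. For $l\ge1$, let $U_l$ be the element of $W^l\varpi^{k\Z}$ with $0<v(U_l)\le k$. We have $U_1\notin\fR$. If $U_l\notin\fR$, then $v(U_l)<k$, so $U_l$ is not bad and $U_l^\dagger\in\fR$. Since $WU_l\cdot U_l^\dagger=\varpi^kW$, it follows that $WU_l\notin\fR$, and so $U_{l+1}\notin\fR$. But $U_l=\varpi^k$ for some $l$. This proves the claim.

Now let $M$ be bad. By the claim it is not a $\rho$-loop. Let $M_-$ and $M_+$ be the nearest $\rho$-loops below and above $M$ in $\varpi^\Z M$. As $z$ varies, $v_z(M)$ takes every value strictly between $v(M_-)$ and $v(M_+)$. So $v(M_-)\ge k$ or $v(M_+)\le0$. By the claim, $M_-\in\fR$ or $M_+^\dagger\in\fR$. Hence $M\in\fR$ or $M^\dagger\in\fR$, a contradiction.
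\end{proof}

\subsection{A central element of the Hecke algebra}

Fix $z$ as in Lemma \ref{violation}. From now on, $\fh^t,\fj^t,\fm_t,H_t,S_t$ and $\omega$ refer to $(\gamma,z)$, and $\theta'$ is the transfer of $\theta_{i-1}$ to $z$. Let $\zeta'\in L$ be a root of unity with centralizer $A_{i-1}$. We write $[\,\cdot:\cdot\,]''$ for the index of the components in $A''$, and $t-$ for a rational number slightly smaller than $t$.

The argument of Lemma \ref{chain}(1) gives, for $0<t<k$,
\begin{equation}\label{approxcent}
\{X\in\fa_z^{k-t}\mid[\gamma,X]\in\fa_z^{-t}\}=\sum_{j\ge i}B_j\cap\fa_z^{k_j-t}.
\end{equation}
For $k/2\le t<k$, consider the chain $\fL_j=\fa_z^{\max(t,k_j/2)+}\cap A_j$. Then $\fh^{t+}=\Sigma(\fL)$ and $\fm_t=\Sigma(\fL^+)$. By Lemma \ref{chain}(2),
\begin{equation}\label{duality}
\text{the components of $\fh^{t+}$ and $\fm_t$ in $A''$ are exact orthogonals for $\omega$.}
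\end{equation}
Put $\Delta_t=([\fm_t:\fh^{t+}]'')^{1/2}$.

A $\zeta'$-invariant character of $H_{t+}$ extending $\theta'|_{H_k}$ has the form $\theta'\psi_b$, with $b\in A_{i-1}\cap\fa_z^{-k+}$. It is normalized by $S_t$, because $\psi_b$ is trivial on $1+\fa_z^k$. The commutators considered below lie in $H_k$, so (C2) applies to these characters as well. We say that a finite-dimensional representation of $S_t\langle\zeta'\rangle$ has \emph{level $t$} if $H_{t+}$ acts on it through such characters.

\begin{lem}\label{extremal}
Let $k/2\le t<k$, and let $W$ have level $t$. Then
\[
|\tr(\zeta'\mid W)|\le\dim W/\Delta_t .
\]
We call $W$ \emph{extremal} if equality holds. In that case:
\begin{enumerate}
\item for $k/2\le t'<t$, the sum of the eigenspaces of the $\zeta'$-invariant characters of $H_{t'+}$ in $W$ is extremal of level $t'$;
\item if all the irreducible constituents of a representation $W_1$ of $S_t\langle\zeta'\rangle$ occur in $W$, then every $S_t$-endomorphism of $W_1$ commutes with $\zeta'$.
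\end{enumerate}
\end{lem}

\begin{proof}
Let $t=k/2$, so that $S_t/H_{t+}\cong\fj^t/\fh^{t+}$. Let $S''$ be the preimage of the component in $A''$. By (C2) and \eqref{duality}, each eigenspace of $H_{t+}$ is a multiple of a Heisenberg representation of $S''$ of dimension $\Delta_t$. By \eqref{glauberman}, $\zeta'$ has trace of modulus $1$ on any extension of that representation. This proves the inequality for $t=k/2$.

Let $t>k/2$. The group $H_t$ acts on $W$ through characters. Let $W'$ be the sum of the eigenspaces of those which are $\zeta'$-invariant. Then $W'$ has level $t-$, and $\zeta'$ has the same trace on $W$ and on $W'$. By (C2) and \eqref{duality}, conjugation by $S_t$ can multiply an invariant character by any character of the $A''$-component of $\fh^t/\fh^{t+}$. Hence
\[
\dim W\ge[\fh^t:\fh^{t+}]''\dim W'=(\Delta_t/\Delta_{t-})\dim W'.
\]
The inequality and (1) follow by induction over the finitely many jumps.

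If $W$ is extremal, the traces of $\zeta'$ on its irreducible constituents are non-zero and have the same argument. So these constituents remain irreducible on $S_t$. Moreover, two of them which agree on $S_t$ cannot differ by a non-trivial character of $\langle\zeta'\rangle$. This gives (2).
\end{proof}

\begin{prop}\label{central}
The $\theta'|_{H_k}$-eigenspace of $\pi$ is extremal of level $k-$.
\end{prop}

\begin{proof}
Put $H=H_k$, $S=S_{k-}$, $\fm=\fm_{k-}$ and $\Delta=\Delta_{k-}$. Let $H',S'$ be the centralizers of $\zeta'$ in $H,S$. Let $\cH$ be the Hecke algebra of $\theta'|_H$. By (C1) it is a sum of the subspaces $\cH_b$ of functions supported on $SbS$, with $b\in B_{i-1}^\times$. We have
\[
\dim\cH_b=|H\backslash SbS/H|=\frac{[S:H]^2}{[S\cap{}^bS:H\cap{}^bH]} .
\]
This number is the product of a contribution from $A_{i-1}$, which is $|H'\backslash S'bS'/H'|$, and a contribution from $A''$. The indices $[\fm\cap{}^b\fm:\fh^k\cap{}^b\fh^k]''$ and $[\fm+{}^b\fm:\fh^k+{}^b\fh^k]''$ have product $\Delta^4$. They are equal by \eqref{duality}, since $b$ preserves $\omega$ (compare \cite[\S5.1]{BK1}). Therefore
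\[
\dim\cH_b=\Delta^2\,|H'\backslash S'bS'/H'| .
\]
Conjugation by $\zeta'$ permutes the lines of $\cH_b$ attached to the $H$-double cosets. By coprime action, each stable double coset contains exactly one $H'$-double coset of fixed elements. In particular $\zeta'$ acts trivially on its line. So the trace of $\zeta'$ on $\cH_b$ is at least $\dim\cH_b/\Delta^2$.

Let $\nu$ be a $\zeta'$-stable irreducible representation of $S$ over $\theta'|_H$. Let $T_\nu$ be the unitary operator on $\nu$ which implements $\zeta'$ and has positive trace. By Lemma \ref{extremal}, $\tr T_\nu\le\dim\nu/\Delta$. Consider an irreducible constituent of $\cH_b$ under $(S\times S)\langle(\zeta',\zeta')\rangle$. Either $\zeta'$ has trace zero on it, or it has the form $\nu_1\boxtimes\nu_2^\vee$, and $\zeta'$ acts as $T_{\nu_1}\otimes T_{\nu_2}^\vee$ times a scalar of modulus $1$.

Compare this with the lower bound for the trace. The first case cannot occur, all the scalars are $1$, and all the inequalities for the $T_\nu$ are equalities. Taking $b=1$, we see that every $\nu$ over $\theta'|_H$ is stable, with $\tr T_\nu=\dim\nu/\Delta$. The $T_\nu$ define a unit $T$ of $\cH_1$, and conjugation by $\zeta'$ on $\cH$ equals conjugation by $T$. So $T^{-1}\zeta'$ is central in $\cH$. The eigenspace in $\pi$ is a simple $\cH$-module or zero, so $T^{-1}\zeta'$ acts on it by a scalar of modulus $1$. The proposition follows.
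\end{proof}

\begin{prop}\label{admissible}
The point $y$ of Corollary \ref{chamber} is admissible.
\end{prop}

\begin{proof}
We derive a contradiction from the supposition above. Let $M$ be as in Lemma \ref{violation}, and put $t=v_z(M)$.

\emph{Step 1. There is a $\zeta'$-invariant character $\vartheta$ of $H_{t+}$, extending $\theta'|_{H_k}$, with $\tau^\vartheta\ne0$.}
Let $\zeta$ be as in Proposition \ref{torus}. Since $z$ is interior, $I=1+\varpi\fC$ is the centralizer of $\zeta$ both in $1+\fP$ and in $Q=K\cap(1+\fP_z)$. Only one irreducible representation of $1+\fP$ contains $\theta$. By \eqref{glauberman} and \eqref{trace}, only one irreducible representation $\nu_0$ of $I$ contains $\theta|_{H^1\cap C}$. Since $\tr(\zeta\mid\tau^\theta)\ne0$, the class function $u\mapsto\tr\tau(\zeta u)$ on $I$ involves the character of $\nu_0$. Hence $\tau$ contains the representation $\nu$ of $Q$ whose Glauberman correspondent is $\nu_0$.

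We have $\fa_z^k\cap C=\fa^k\cap C$. So by (C3) and (C4), $\theta$ and $\theta'$ agree on $H^1\cap H_k\cap C$. Therefore $\nu_0$ contains $\theta'|_{H_k\cap C}$. It then contains the restriction to $H_{t+}\cap C$ of $\vartheta=\theta'\psi_b$, for some $b\in C\cap\fa_z^{-k+}$. This character is invariant under $\fo_L^\times$. By \eqref{glauberman} and \eqref{trace}, $\nu^\vartheta\ne0$.

\emph{Step 2. There is $X\in\fa_z^t$, in the same component $A^\varphi$ as $M$, with $[\gamma,X]\in\fM^*\cap\fa_z^{t-k}$ and $X\notin\fM+\fa_z^{t+}$.}
Replacing $M$ by a $\rho$-conjugate, we may assume $M\notin\fM$. Since $M^\dagger\notin\fR$, some $\rho$-conjugate $M_1$ of $\varpi^{-k}M$ lies in $\fM^*$. As in the proof of Lemma \ref{loop}, we can choose a representative $Z$ of $M_1$ such that $s_i(Z)$ has non-zero image $Z_0$ in $\gr_{v(M_1)}B_i$. By Lemma \ref{exact}(2), $Z=[\gamma,X]$ for some $X$ in the module generated by the $\rho$-conjugates of $M$. In particular $X\in\fa_z^t$.

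Let $X_0$ be the image of $X$ in $\gr_{v(M)}A$. Since $v([\gamma_i,X])\ge v(M)-k$, (A1) gives $X_0\in\gr B_i$. Applying $s_i$, we get $[c_0,X_0]=Z_0$, where $c_0$ is the unit in (A2). Write $X_0=\sum X_0\varepsilon$, where $\varepsilon$ runs over the primitive idempotents of $\gr_0(\fC\cap B_i)$ belonging to the $\rho$-conjugates of $M$. By (A2), $c_0$ permutes these idempotents in a single cycle. Only one component of $Z_0$ is non-zero. So conjugation by $c_0$ carries each term $X_0\varepsilon$ to the next, with one exception. Hence the terms are all zero or all non-zero, and $Z_0\neq0$ excludes the first case. By Lemma \ref{graded}, the $M$-component of $X_0$ is non-zero. The module $\fM+\fa_z^{t+}$ does not contain $M$, so it does not contain $X$.

\emph{Step 3.} Put $Q_1=(K\cap S_t)H_{t+}$ and $W=\Ind_{Q_1\langle\zeta'\rangle}^{S_t\langle\zeta'\rangle}\tau^\vartheta$. This representation has level $t$, and its irreducible constituents occur in $\pi$ by Lemma \ref{key}. By Proposition \ref{central} and Lemma \ref{extremal}, every $S_t$-endomorphism of $W$ commutes with $\zeta'$.

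By \eqref{approxcent}, applied with $k-t$ in place of $t$, we have $X\in\fj^t$, and $X\in\fh^t$ if $t>k/2$. So $u=1+X$ lies in $S_t$. Let $1+X'\in K\cap S_t$. By (C2), the value of $\vartheta$ on the commutator of $1+X'$ and $u$ is $\omega(X',X)=\psi(-ZX')=1$. Thus $u$ centralizes $Q_1$ modulo $\ker\vartheta$. Translation by $u$ is then an $S_t$-automorphism of $W$, which carries the functions supported on $Q_1$ to those supported on $uQ_1$.

This automorphism commutes with $\zeta'$, so $\zeta'u\zeta'^{-1}\in uQ_1$. Hence $\zeta'X\zeta'^{-1}-X\in\fM+\fa_z^{t+}$. Since $\varphi(\zeta')\ne\zeta'$, the left side is $X$ multiplied by a unit of $\fo_L$. This contradicts Step 2.
\end{proof}

\section{Proof of main theorem}\label{mainproof}

For each order $\fA_y$ with $y$ admissible, choose a system $\fL$ as in Corollary \ref{exist}, and put
\[
\tau_y=\Ind_{J_\fL}^{K_y}(\kappa_\fL\otimes\sigma).
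\]
By Lemma \ref{dictionary}, Theorem \ref{main} follows from the next statement.

\begin{thm}
\begin{enumerate}
\item The pair $(K_y,\tau_y)$ is a type which meets $\lambda$, and $\cInd_{K_y}^{G^0}\tau_y\cong\pi^0$.
\item Every type on a parahoric subgroup is $G$-conjugate to some $(K_y,\tau_y)$.
\item The pairs $(K_y,\tau_y)$ and $(K_{y'},\tau_{y'})$ are $G$-conjugate if and only if $\fA_y$ and $\fA_{y'}$ are conjugate under $\varpi^\Z$.
\item The type $\tau_y$ is induced from a $G$-conjugate of $(J,\lambda)$ if and only if $J\subset K_y$.
\end{enumerate}
\end{thm}

\begin{proof}
The characters $\theta$ and $\theta_\fL$ agree on $H^1\cap C=H_\fL^1\cap C$. By \eqref{trace},
\begin{equation}\label{same}
\tr(\zeta\mid\tau^\theta)=\tr(\zeta\mid\tau^{\theta_\fL})
\end{equation}
for every irreducible representation $\tau$ of $K_y$ and every root of unity $\zeta$ generating $L$.

(1) The isomorphism follows from Proposition \ref{deform}. It shows that $\tau_y$ is irreducible, that it is a type, and that it occurs exactly once in $\pi$. By the same proposition, the $\theta_\fL$-eigenspace of $\pi^0$, and hence that of $\tau_y$, is $\kappa_\fL\otimes\sigma$. By Lemma \ref{nonvanishing}, \eqref{glauberman} and \eqref{same}, we get $\tau_y^\theta\neq0$. So $\tau_y$ meets some irreducible $\kappa\otimes\xi$. This representation occurs in $\pi^0$, so it is $\lambda$.

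(2) We may assume that the given type $(K,\tau)$ meets $\lambda$. By Propositions \ref{torus} and \ref{admissible}, after a $J$-conjugation we have $K=K_y$ with $y$ admissible, and $\tr(\zeta\mid\tau^\theta)\ne0$. By \eqref{same}, $\tau$ contains $\theta_\fL$, and hence some irreducible $\kappa_\fL\otimes\xi$. By Proposition \ref{deform}, $\kappa\otimes\xi$ occurs in $\pi$, so $\xi$ is a conjugate of $\sigma$. Then $\Ind_{J_\fL}^K(\kappa_\fL\otimes\xi)$ is irreducible, and it equals $\tau$. Since $\tau$ meets $\lambda$, the representation $\lambda$ occurs in $\cInd_K^{G^0}\tau\cong\cInd_J^{G^0}(\kappa\otimes\xi)$. Hence $\xi\cong\sigma$ and $\tau\cong\tau_y$.

(3) The group $J^1$ acts trivially on $\gr A$. So two $J^1$-conjugate orders containing $\fC$ contain the same monomials, and are equal. Since $\fB^\times\subset K_y$, two $J$-conjugate orders attached to admissible points are also equal. The conjugate of $(K_y,\tau_y)$ by $\varpi$ is a type which meets $\lambda$. By the proof of (2), it is therefore $J$-conjugate to the type attached to $\varpi\fA_y\varpi^{-1}$. This proves one implication.

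Conversely, suppose that $u\in G$ conjugates $(K_y,\tau_y)$ to $(K_{y'},\tau_{y'})$. Then $\tau_{y'}$ meets both $\lambda$ and ${}^u\lambda$. Since it occurs only once in $\pi$, the Mackey formula gives $u\in K_{y'}\tilde J$. So we may assume $u\in\tilde J$. By Lemma \ref{graded}, $u\in J^1w\fB^\times$ for some $w\in B^\times$ representing an element of $\cW$. Hence $\fA_{y'}=w\fA_yw^{-1}$, which equals $\varpi^{w_1}\fA_y\varpi^{-w_1}$ by \eqref{vy}.

(4) If $J\subset K_y$, then $\Ind_J^{K_y}\lambda$ is irreducible, and it equals $\tau_y$ by (1). If $\tau_y$ is induced from ${}^u\lambda$, then $u\in K_y\tilde J$ as in (3), and so $J\subset K_y$.
\end{proof}

\section{Counting archetypes and examples}\label{examples}

\begin{proof}[Proof of Corollary \ref{count}]
Archetypes always exist, and if $g=1$ or $N=1$ there is only one cyclic word. This gives the first assertion.

Let $g>1$. No profile satisfies \eqref{bad} with $l\in g\Z$. Indeed, the right inequality forces $b-a>Nl/g$, and then the left side is at least $l$. So only the indices $j\ge i$ matter.

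(1) By Burnside's lemma, the displayed sum is the number of all cyclic words. Suppose that $R+\rho\ge N$. Modulo $N$, we can choose $c$ in \eqref{bad} with $-R\le c\le0$. Then $a+c\le a$ and $b+c+\delta k_j\ge b$ for all $j\ge i$, so every profile is admissible. If $R+\rho<N$, the word $(g,0,\dots,0)$ satisfies \eqref{bad} with $a=0$, $b=1$, $c\equiv\rho \pmod N$ and $l=g_i$.

(2) The condition for the index $i$ implies the later ones, and we may take $l=1$. A word is determined by an integer $0\le u\le N/2$: modulo $N$, the profile has one unit jump on $[0,1]$ and one on $[u,u+1]$. Inequality \eqref{bad} asks for an interval $[a,b]$ containing two jumps such that $[a+c,b+c+R]$ contains none. Comparing lengths, we may assume $[a,b]=[0,u+1]$. The condition is then $u+1\le c\le N-R-(u+1)$ for some $c\in\rho\Z$. Since $\rho$ divides $N-R$, this is equivalent to $u<\rho\lfloor(N-R)/(2\rho)\rfloor$.
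\end{proof}

We end with two examples. Assume $p\ge5$.

Let $d=m=3$, and let $\beta$ be minimal with $e(E/F)=f(E/F)=3$ and $v(\beta)=-k$. Then $N=g=3$, $\rho=1$ and $R=k$. The cyclic words are $(1,1,1)$, $(2,1,0)$, $(2,0,1)$ and $(3,0,0)$. For $k\ge2$ all four are admissible. The case $k=2$ is the example of \cite{X}. For $k=1$, which is outside the range of \cite{X}, the last word is the only one excluded, and there are three archetypes.

Let $d=2$ and $m=12$. Let $E=F[\zeta,\varpi]$, where $\zeta$ has order $q^2-1$ and $\varpi^{12}$ is a uniformizer of $F$. The elements
\[
\beta_1=\zeta\varpi^{-6}+\varpi^{-1},\qquad \beta_2=\varpi^{-7}+\zeta\varpi^{-6}
\]
both generate $E$, and both have $g=2$, $N=12$ and $R=6$. We have $\rho=6$ for $\beta_1$ and $\rho=1$ for $\beta_2$. The corresponding supercuspidal representations have seven and four archetypes respectively. So the number of archetypes is not determined by $E$, and it can decrease when the depth increases.

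\end{document}
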